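\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\title{Underutilizing Manipulable Data with Nonlinear Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Frankel and Kartik (2022) show that a designer restricted to linear rules should commit to underutilizing manipulable data, and they ask how this extends to nonlinear rules. I let the designer use any monotone rule and allow any joint distribution of natural actions and gaming abilities, subject only to finite variance of the former. Every optimal rule underutilizes the data at every cutoff: the best estimate of the agent's natural action is a mean-preserving spread of the allocation. Under a mild density condition the spread is strict, no fixed point is optimal, and the optimum is never everywhere steeper than a differentiable fixed point. Counterexamples show that the optimum need not be everywhere flatter, and that monotonicity cannot be dropped.
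\end{abstract}

\noindent\emph{JEL Classification:} C72; D82

\noindent\emph{Keywords:} Gaming; Multidimensional Screening; Strategic Classification

\section{Introduction}

A scholarship is awarded above a threshold test score. A lender sorts credit scores into a few tiers. A platform stops rewarding reviews beyond some number. In each case an allocation depends on data that its recipient can manipulate, and the dependence is far from linear. When a designer can shape such a rule freely, should she still respond to the data less than she would like to ex post?

For linear rules the answer is known. In the model of \citet{FK22}, hereafter FK, an agent has a \emph{natural action}, which the designer wants the allocation to match, and a \emph{gaming ability}, which determines how cheaply he can inflate his action. FK's main result is that the best linear rule has a positive slope that is smaller than the regression coefficient in the data it generates. The slope is also smaller than that of any positively sloped \emph{fixed point}, a rule that is a best response to its own data. FK close by asking what underutilizing and flattening become in nonlinear models.

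Their argument does not carry over. With linear rules the loss is a quartic in one variable. Without linearity the designer faces a screening problem with two-dimensional types, no transfers, no single crossing, and a nonconvex feasible set. Agents bunch at thresholds and jump over ranges of actions, so nonlocal incentive constraints can bind.

This paper answers FK's question for the class of all monotone rules. Take an optimal rule and split the agents at any cutoff of the observed action. Those above the cutoff receive on average at most their natural action, and those below it receive at least theirs. This holds for discrete and continuous distributions and for any dependence between the two dimensions of the type. When the distribution has a positive continuous density on a connected open set, FK's strict inequality between regression coefficients holds at the nonlinear optimum, and commitment strictly improves on every fixed point.

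The result rests on a fact that does not involve the distribution. Start from any rule, hold behavior fixed, and compress the allocations so that all the gaps between them weakly shrink. The resulting assignment is usually not incentive compatible. I show that some other rule is at least as accurate as that assignment \emph{for every type}, after all types have reoptimized. So any gain from compression that appears in the data can be realized, and at an optimum no such gain remains.

Flattening survives only in part. Nonlinear rules are partially ordered by steepness, and FK's comparison splits into two statements. The first, that the optimum is not steeper than a (differentiable) fixed point, is true. The second, that it is flatter, is false: the optimum can even induce more manipulation on average than a linear fixed point. I also show that a designer who can use nonmonotone rules may overutilize the data.

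\paragraph{Related Literature.}
The model of manipulation comes from \citet{PT96}, \citet{FV00}, \citet{BT06}, and \citet{FK19}. The last of these identifies the monotone ratio of marginal costs that I use, and gives conditions under which higher stakes make signaling equilibria less informative about natural actions. The comparison of a first-order information gain with a second-order allocation loss is FK's. \citet{Ball25} and \citet{BBK20} study commitment with several features, again with linear rules. Ball also shows that a nonlinear equilibrium can be more accurate than the linear one. In the language of \citet{PZMH20}, optima and fixed points are performatively optimal and performatively stable predictors.

Nonlinear rules have been derived in other models of manipulation. \citet{Lam26} shows that a cap is optimal when there is a second, trusted signal and agents are either honest or manipulate for free. \citet{PS22} design tests that can be falsified, and \citet{LQ26} allocate resources under costly misrepresentation. I do not solve for the optimal rule, but establish a property that it has for every distribution in FK's model.

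The proofs borrow three general ideas: lowering action requirements as far as incentives permit \citep{Riley79}, comparing information by improving decisions state by state \citep{Lehmann88}, and solving linear inequalities with two variables each by examining paths and cycles \citep{Shostak81}.

\section{Model}

\subsection{The Environment}

The agent's type $\theta=(\eta,\gamma)\in\Theta\equiv\R\times(0,\infty)$ has distribution $F$. Here $\eta$ is the natural action and $\gamma$ is gaming ability. The only standing assumption is $0<\Var(\eta)<\infty$. An agent who takes action $x\in\R$ and receives allocation $y\in\R$ has payoff
\begin{equation}\label{eq:payoff}
y-\frac{(x-\eta)^2}{2m\gamma},
\end{equation}
where $m>0$ measures manipulability. The designer's loss is $(y-\eta)^2$. Payoff \eqref{eq:payoff} is FK's microfoundation: under a linear rule with slope $\beta$ it gives $x=\eta+m\beta\gamma$.

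For strict inequalities I need one more condition. Call $F$ \emph{regular} if it has a density that is continuous and positive on a connected open set $\Omega\subseteq\Theta$ and zero elsewhere. Some such condition is necessary, since with finitely many types the designer may be able to attain $y=\eta$.

\subsection{The Designer's Problem}

A \emph{rule} is a nondecreasing, right-continuous function $Y:\R\to\R$. An \emph{outcome} of $Y$ is a pair $(x,y)$ of measurable functions, defined on a set of types of probability one, such that $x(\theta)$ is a best response to $Y$ and $y(\theta)=Y(x(\theta))$. An \emph{optimum} $(Y^*,x^*,y^*)$ is a rule and an outcome that minimize
\[
\E[(y-\eta)^2].
\]
Thus the agent breaks ties in the designer's favor. Under a regular distribution, ties have probability zero.

\subsection{Benchmarks}

A \emph{fixed point} $(Y^\fp,x^\fp,y^\fp)$ is a rule and an outcome with $y^\fp=\E[\eta\mid x^\fp]$. It is an equilibrium of the game without commitment. When $F$ is elliptical, FK's positively sloped linear fixed points are examples.

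Rule $Y_1$ is \emph{steeper} than $Y_2$, and $Y_2$ is \emph{flatter} than $Y_1$, if $Y_1-Y_2$ is nondecreasing. A type with a unique best response to either rule then takes a weakly higher action under $Y_1$.

\section{Analysis}

\subsection{Main Result}

\begin{proposition}\label{prop:main}
An optimum exists if $\eta$ is bounded below. For any $F$, every optimum has the following properties.
\begin{enumerate}
\item The allocation $y^*$ is not almost surely constant, and $\E[y^*]=\E[\eta]$.
\item For every cutoff $h\in\R$,
\begin{equation}\label{eq:under}
\E\big[(\eta-y^*)\one\{x^*>h\}\big]\ge0
\quad\text{and}\quad
\E\big[(\eta-y^*)\one\{y^*>h\}\big]\ge0 .
\end{equation}
Consequently, $\E[\eta\mid x^*]$ is a mean-preserving spread of $y^*$.
\item If $F$ is regular, each inequality in \eqref{eq:under} is strict on some open interval of cutoffs, and the optimum has a strictly smaller loss than every fixed point.
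\item If $F$ is regular and $Y^\fp$ is a differentiable fixed point, then $x^*<x^\fp$ with positive probability. In particular, $Y^*$ is not steeper than $Y^\fp$.
\end{enumerate}
\end{proposition}

FK's Proposition 2 says that the best linear slope satisfies $0<\beta^*<\hat\beta(\beta^*)$, where $\hat\beta(\beta^*)$ is the coefficient from regressing $\eta$ on the induced action, and that $\beta^*<\beta^\fp$ for every positive fixed-point slope. To compare, integrate the first inequality in \eqref{eq:under} over $h$. If $F$ is regular and $x^*$ has finite variance, parts 1--3 give
\[
0<\frac{\Cov(y^*,x^*)}{\Var(x^*)}<\frac{\Cov(\eta,x^*)}{\Var(x^*)}.
\]
For a linear rule this is $0<\beta^*<\hat\beta(\beta^*)$, and for two linear rules the conclusion of part 4 is $\beta^*<\beta^\fp$. So each of FK's inequalities has a counterpart at the optimum over all monotone rules.\footnote{Because the feasible sets differ, Proposition \ref{prop:main} does not itself describe the best linear rule. Nor does it assert uniqueness.} Part 2 says more than a regression does: the underutilization occurs at each cutoff separately.

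Two lemmas drive the result. A \emph{compression} is a function $\phi:\R\to\R$ with $0\le\phi(y')-\phi(y)\le y'-y$ whenever $y'>y$. Floors, caps, and proportional shrinkage are examples.

\begin{lemma}\label{lem:compress}
Let $(x,y)$ be an outcome of a rule $Y$, and let $\phi$ be a compression. There are a rule $\tilde Y$ with $\phi\circ Y\le\tilde Y\le\sup\phi$ and an outcome $(\tilde x,\tilde y)$ of it such that
\[
|\tilde y(\theta)-\eta|\le|\phi(y(\theta))-\eta|
\]
for every type $\theta$ at which $(x,y)$ is defined.
\end{lemma}

The logic is visible in a pass--fail rule. Suppose passing requires an action of at least $\xi$ and raises the allocation by $g$. A type passes if $\eta\ge\xi-\sqrt{2m\gamma g}$. Now compress the two allocations, and suppose their new midpoint $\bar z$ is below $\xi$. The designer would like exactly the types with $\eta>\bar z$ to pass. Let her lower $\xi$ until the marginal type with $\eta=\bar z$ is again indifferent. Because $g$ has fallen, the boundary now depends less on $\gamma$. Everyone who switches to passing has $\eta\geq\bar z$, and everyone who switches to failing has $\eta\leq\bar z$.

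With more than two allocations, lowering one requirement disturbs other margins, including those of able gamers who skip intermediate allocations. The proof in Appendix \ref{app:compress} shows that all the requirements can be adjusted consistently. The reason is that binding incentive constraints are nested, and an inner constraint always belongs to a type with a higher natural action than the type of an outer one.

Lemma \ref{lem:compress} yields part 2. If the agents above some allocation cutoff received too much on average, a compression at that cutoff would reduce the loss with behavior held fixed, and some rule would then do at least as well. Strictness requires that the agents' reoptimization produce a gain of first order.

\begin{lemma}\label{lem:gain}
Let $F$ be regular, and let $(x,y)$ be an outcome of a rule $Y$ with $y$ not almost surely constant. For $\eps\in(0,1)$, let $(Y_\eps,x_\eps,y_\eps)$ be any rule and outcome that satisfy the conclusion of Lemma \ref{lem:compress} for $\phi(y)=(1-\eps)y$. Then
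\[
\liminf_{\eps\downarrow0}\ \frac1\eps\,\E\Big[\big((1-\eps)y-\eta\big)^2-(y_\eps-\eta)^2\Big]>0 .
\]
\end{lemma}

This is the nonlinear version of FK's Lemma 1. At a fixed point, shrinking allocations by the factor $1-\eps$ costs $O(\eps^2)$ with behavior held fixed. So $Y_\eps$ strictly improves on any fixed point with a nonconstant allocation when $\eps$ is small.

Part 4 has a separate logic. Among the types who pool under a differentiable rule, those with lower natural actions have lower marginal costs at all higher actions. A rule that raises everyone's action can therefore split each pool only in the wrong order.

\subsection{Comparative Statics}

FK show that the loss from the best linear rule increases with manipulability. With monotone rules the comparison holds type by type.

\begin{proposition}\label{prop:cs}
Let $m'<m$. For every outcome $(x,y)$ under $m$ there is an outcome $(x',y')$ under $m'$ with $|y'-\eta|\le|y-\eta|$ for every type. If $F$ is regular and $\eta$ is bounded below, the optimal loss is strictly increasing in $m$.
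\end{proposition}

\section{Discussion}

\subsection{Flattening}

One might hope to strengthen part 4 to say that the optimum is flatter than a fixed point, or at least that it induces less manipulation on average. Both statements are false.

\begin{proposition}\label{prop:steep}
There is a regular distribution with compact support that has a linear fixed point and an optimum with $\E[x^*-\eta]>\E[x^\fp-\eta]$. In particular, $Y^*$ is not flatter than $Y^\fp$.
\end{proposition}

In the example, the designer separates two groups that the fixed point pools. She does so with a demanding threshold, which the group with high natural actions must manipulate to reach. The reward for reaching it is still too small ex post.

\subsection{Monotone Rules}

If actions below $\eta$ are free, as in \citet{FK19}, monotone rules implement every allocation that any rule does. Under \eqref{eq:payoff} those actions are costly, and the designer could use them to screen. She might then have to exaggerate a reward to induce an able gamer to lower his action.

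\begin{proposition}\label{prop:nonmono}
Suppose the designer can use any function $Y:\R\to\R$. There is a distribution with four types for which an optimum exists and every optimum has $\Cov(\eta-y^*,y^*)<0$. Hence the second inequality in \eqref{eq:under} fails at some cutoff.
\end{proposition}

\subsection{Other Costs and Losses}

Replace the cost in \eqref{eq:payoff} by $C(|x-\eta|)/(m\gamma)$, where $C$ is continuously differentiable and unbounded, $C(0)=C'(0)=0$, and $C'$ is positive and strictly log-concave on $(0,\infty)$. All powers $C(w)=w^r$ with $r>1$ qualify. Property (R) in the Appendix still holds, so Lemma \ref{lem:compress}, existence, parts 1 and 2 of Proposition \ref{prop:main}, and the first statement of Proposition \ref{prop:cs} hold with the same proofs. My proof of Lemma \ref{lem:gain} does use quadratic costs. Because Lemma \ref{lem:compress} compares errors type by type, it also applies to any loss that increases in $|y-\eta|$, with arbitrary weights on types.

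\section{Conclusion}

The case for underutilizing manipulable data does not depend on linear rules. An analyst who examines the data generated by an optimal monotone rule will find that, at every cutoff, the agents above it weakly outperform their allocations on average. This pattern is no reason to recalibrate: under a regular distribution, every calibrated rule is strictly less accurate. The advice to flatten is less robust, because an optimal rule can be steep over some range of actions.

Some questions remain open. I have not shown that \eqref{eq:under} is strict at every interior cutoff, or that an optimum exists when natural actions are unbounded below. The nesting of incentive constraints also relies on a one-dimensional action, so several features would require a different argument.

\appendix
\numberwithin{equation}{section}
\section{Appendix: Proofs}

\subsection{Preliminaries}

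Rescale $\gamma$ so that $m=1$. Since rules are nondecreasing, best responses satisfy $x\ge\eta$, and the agent's maximal payoff is unchanged if his cost is replaced by
\[
c_\theta(x)\equiv\big((x-\eta)^+\big)^2/(2\gamma).
\]
These costs have the following property.
\begin{itemize}
\item[(R)] If types $i$ and $j$ have $\eta_i>\eta_j$, then $c_i'/c_j'$ is zero on $(\eta_j,\eta_i]$ and strictly increasing on $[\eta_i,\infty)$. If $\eta_i=\eta_j$ and $i\ne j$, the ratio is a constant other than one.
\end{itemize}
Adding two incentive constraints shows that if $x_i$ is optimal for $i$ and $x_j$ is optimal for $j$, then
\begin{equation}\label{eq:rp}
(c_i-c_j)(x_i)\le(c_i-c_j)(x_j).
\end{equation}

Write $Y_n\to Y$ if $Y:\R\to(-\infty,\infty]$ is nondecreasing and right-continuous and $Y_n$ converges to $Y$ at its continuity points. By Helly's theorem, any sequence of rules that is bounded below at each point has a convergent subsequence.

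\begin{claim}\label{cl:closed}
Suppose $Y_n\to Y$, $\theta_n\to\theta\in\Theta$, $x_n$ is a best response of $\theta_n$ to $Y_n$, and $y_n=Y_n(x_n)$ is bounded. Then $Y$ is finite and $(x_n)$ is bounded. At any limit point $(x,y)$ of $(x_n,y_n)$, $y=Y(x)$ and $x$ is a best response of $\theta$ to $Y$.
\end{claim}

\begin{proof}
For any continuity point $x'$ of $Y$, the inequality $y_n-c_{\theta_n}(x_n)\ge Y_n(x')-c_{\theta_n}(x')$ shows that $Y(x')$ is finite and that $x_n\ge\eta_n$ is bounded. In the limit, $y-c_\theta(x)\ge Y(x')-c_\theta(x')$. By right-continuity this holds for all $x'$, including $x'=x$. Monotonicity of the $Y_n$ and right-continuity of $Y$ give $y\le Y(x)$.
\end{proof}

In particular, for a fixed rule the graph of optimal action--allocation pairs is closed, and it is compact over compact sets of types and allocations. Hence the set of types with a best response is Borel, and so is the selection that minimizes $|Y(x)-\eta|$ and then $x$. I call this the \emph{preferred} selection.

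\subsection{Proof of Proposition \ref{prop:main}}

The proof uses Lemmas \ref{lem:compress} and \ref{lem:gain}, which are established below.

\emph{Existence.} Let $\eta\ge\underline\eta$. By Lemma \ref{lem:compress} with $\phi(y)=\max\{y,\underline\eta\}$, there is a minimizing sequence with $Y_n\ge\underline\eta$. Pass to a subsequence with $Y_n\to Y$. By Fatou's lemma, $\E[\liminf_n(y_n-\eta)^2]$ is at most the infimal loss. By Claim \ref{cl:closed}, $Y$ is a rule, and almost every type has a best response to it with squared error at most $\liminf_n(y_n-\eta)^2$. The preferred selection is optimal.

\emph{Part 1.} Adding a constant to a rule does not affect behavior, so $\E[y^*]=\E[\eta]$. Let $g$ be bounded, continuous, and strictly increasing. Under the rule $\E[\eta]+\delta g$, each type's action tends to $\eta$ as $\delta\downarrow0$. The loss is therefore $\Var(\eta)-2\delta\Cov(\eta,g(\eta))+o(\delta)$, which for small $\delta$ is less than that of any constant.

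\emph{Part 2.} Let $\psi_\delta(y)=\min\{(y-h)^+,\delta\}$. Lemma \ref{lem:compress} with $\phi(y)=y-\psi_\delta(y)$ and optimality give
\[
0\le\E[(\phi(y^*)-\eta)^2]-\E[(y^*-\eta)^2]\le2\E[(\eta-y^*)\psi_\delta(y^*)]+\delta^2 .
\]
Dividing by $\delta$ and letting $\delta\downarrow0$ gives the second inequality in \eqref{eq:under}. Taking limits in $h$ gives it for the events $\{y^*\ge h\}$ too.

For the first inequality let $k=Y^*(h)$, so that $\{y^*>k\}\subseteq\{x^*>h\}\subseteq\{y^*\ge k\}$. Suppose $h\ge k$. A type with $y^*=k$ and $x^*>h$ has $\eta=x^*$, since otherwise he could obtain $k$ more cheaply. So he has $\eta>y^*$, and adding such types to $\{y^*>k\}$ preserves the inequality. Suppose $h<k$. A type with $y^*=k$ and $x^*\le h$ has $\eta\le h<y^*$, and removing such types from $\{y^*\ge k\}$ preserves the inequality.

Finally, $\hat\eta=\E[\eta\mid x^*]$ has the same mean as $y^*$, and for every $h$,
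\[
\E[(\hat\eta-h)^+]\ge\E[(\eta-h)\one\{y^*>h\}]\ge\E[(y^*-h)^+].
\]
So $\hat\eta$ is a mean-preserving spread of $y^*$.

\emph{Part 3.} Apply Lemma \ref{lem:gain} to the optimum. By optimality, the expectation in that lemma is at most $2\eps\,\E[(\eta-y^*)y^*]+\eps^2\E[(y^*)^2]$. Hence $\E[(\eta-y^*)y^*]>0$, so neither $\E[\eta-y^*\mid x^*]$ nor $\E[\eta-y^*\mid y^*]$ is almost surely zero. Each expectation in \eqref{eq:under} is therefore positive at some $h$, and by right-continuity on an interval. A fixed point has $\E[(\eta-y^\fp)y^\fp]=0$, so it is not optimal.

\emph{Part 4.} Suppose $x^*\ge x^\fp$ almost surely, and consider types $i,j$ for which this holds. If both take action $\bar x$ at the fixed point, their first-order conditions give $c_i'(\bar x)=c_j'(\bar x)$. If also $\eta_i>\eta_j$, then (R) makes $c_i-c_j$ strictly increasing on $[\bar x,\infty)$, and \eqref{eq:rp} gives $x_i^*\le x_j^*$ and so $y_i^*\le y_j^*$. Thus $\Cov(\eta,y^*\mid x^\fp)\le0$, and
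\begin{align*}
\E[(y^*-\eta)^2]&=\E[(y^\fp-\eta)^2]+\E[(y^*-y^\fp)^2]-2\E[\Cov(\eta,y^*\mid x^\fp)]\\
&\ge\E[(y^\fp-\eta)^2].
\end{align*}
This contradicts part 3. The last statement follows because best responses are almost surely unique (see Appendix \ref{app:gain}). \qed

\subsection{Proof of Lemma \ref{lem:compress}}\label{app:compress}

I first treat finite menus. Item $a$ of a menu consists of a requirement $x_a$ and a prize $y_a$, and gives type $t$ the payoff $y_a-c_t(x_a)$.

\begin{claim}\label{cl:finite}
Take finitely many types and a menu $(x_a,y_a)_{a=1}^n$ with $y_1<\dots<y_n$. Let item $a_t$ be optimal for type $t$, and let $z_a=\phi(y_a)$ for a compression $\phi$. There are requirements $\xi_a\le x_a$ such that, in the menu $(\xi_a,z_a)_{a=1}^n$, each type $t$ has an optimal item $a$ with
\begin{equation}\label{eq:better}
|z_a-\eta_t|\le|z_{a_t}-\eta_t| .
\end{equation}
\end{claim}

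\begin{proof}
Let $\underline x$ be the smallest of all the $x_a$ and $\eta_t$. We seek $\xi$ in the compact set $X=\prod_a[\underline x,x_a]$. The set of vectors $z$ for which a suitable $\xi\in X$ exists is closed. So we may assume that both $z_a$ and $\kappa_a\equiv y_a-z_a$ are strictly increasing in $a$.

Call $(s,\xi)\in[0,1]\times X$ \emph{admissible} if in the menu $(\xi_a,y_a-s\kappa_a)$ every type has an optimal item satisfying \eqref{eq:better}. The admissible set is compact and contains $(0,x)$. Choose an admissible pair that maximizes $s$ and, subject to that, minimizes $\sum_a\xi_a$. We must show $s=1$.

Steps 1--5 refer to this menu. Write $p_t(a)=c_t'(\xi_a)$. Prizes are strictly increasing, so
\begin{equation}\label{eq:order}
\text{if $a$ is optimal for $t$ and $b>a$, then $\xi_b>\max\{\xi_a,\eta_t\}$.}
\end{equation}
Assign each type $t$ to an item that minimizes $|z_a-\eta_t|$ among his optimal items. If $t$ is assigned to $v$ and $u\ne v$ is also optimal for him, draw an \emph{arc} $u\to v$ of type $t$. The arc is \emph{rising} if $u<v$ and \emph{falling} if $u>v$. It is \emph{blocked} if $p_t(v)=0$. By \eqref{eq:order}, blocked arcs are falling.

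We will find a vector $d\ge0$ such that
\begin{equation}\label{eq:arc}
p_t(v)d_v-p_t(u)d_u\ge\kappa_v-\kappa_u
\end{equation}
holds \emph{strictly} for every arc $u\to v$ of every type $t$. This suffices. At $(s+\delta,\xi-\delta d)$ with $\delta>0$ small, each type's assigned item is then still optimal: \eqref{eq:arc} handles the items that were tied with it, and continuity handles the rest. Requirements that fall below $\underline x$ can be reset to $\underline x$ without changing any cost. So $s<1$ would contradict maximality.

\step1 \emph{The following properties hold.}
\begin{itemize}
\item[(a)] If $a<k<b$, items $a,b$ are optimal for $j$, and $k$ is optimal for $i\ne j$, then $\eta_i>\eta_j$.
\item[(b)] If $a<b$ are optimal for $i$, $b$ is optimal for $j\ne i$, and $\eta_i\ge\eta_j$, then $p_i(b)>p_j(b)$.
\item[(c)] If $a<k<b$, items $a,k$ are optimal for $i$, and $k,b$ are optimal for $j\ne i$, then $p_i(k)>p_j(k)$.
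\item[(d)] Arcs do not cross: there are no $a<k<b<l$ with one arc joining $a,b$ and another joining $k,l$.
\item[(e)] If $a\to v$ is a rising arc of type $i$ and $b\to a$ is a falling arc of type $j$, then $v\le b$ and $\eta_i>\eta_j$.
\end{itemize}

By (R), if $i\ne j$ and $\eta_i\ge\eta_j$, then $c_i-c_j$ is zero up to $\eta_j$. Beyond $\eta_j$ its derivative is first negative and then positive, with at most one zero; either phase may be absent. We combine this shape with \eqref{eq:rp} and \eqref{eq:order}.

In (a), $c_j-c_i$ is at least as large at $\xi_k$ as at $\xi_a$ and $\xi_b$, which is impossible if $\eta_j\ge\eta_i$. In (b), $c_i-c_j$ is at least as large at $\xi_b$ as at $\xi_a$, so its derivative at $\xi_b$ is positive. Property (c) follows from (b) if $\eta_i\ge\eta_j$. If instead $\eta_j>\eta_i$, then $c_j-c_i$ is no larger at $\xi_b$ than at $\xi_k$, so its derivative at $\xi_k$ is negative. In (d), the two arcs have different types, since arcs of one type share an endpoint. By (a), each type would have a larger natural action than the other.

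In (e), $i\ne j$ because they are assigned to different items. The way types are assigned gives $\eta_i\ge(z_a+z_v)/2$ and $\eta_j\le(z_a+z_b)/2$. If $v>b$, these imply $\eta_i>\eta_j$, contrary to (a). If $v<b$, then (a) gives $\eta_i>\eta_j$. If $v=b$, then $\eta_i\ge\eta_j$, and equality is impossible because distinct types with the same natural action cannot both be indifferent between $a$ and $b$.

\step2 \emph{Let $b\to a$ be a falling arc of type $j$. Let $a_0\to\dots\to a_k=b$, with $k\ge1$ and $a_0\ge a$, be rising arcs of types $i_1,\dots,i_k$. Then}
\begin{equation}\label{eq:prod}
\Pi\equiv\prod_{l=1}^k\frac{p_{i_l}(a_{l-1})}{p_{i_l}(a_l)}\le\frac{p_j(a_0)}{p_j(b)},
\end{equation}
\emph{strictly if $p_j(a_0)>0$. Moreover, suppose $d\ge0$ satisfies \eqref{eq:arc} with equality on these rising arcs, and either $a_0=a$ or $d_{a_0}=0$. Then \eqref{eq:arc} is strict on $b\to a$.}

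Each $i_l$ differs from $j$, and $\eta_{i_l}>\eta_j$: use (e) if his arc is $a\to b$, and (a) otherwise. By (R), the $l$th factor of $\Pi$ is at most $p_j(a_{l-1})/p_j(a_l)$, strictly if $p_j(a_{l-1})>0$. Multiplying gives \eqref{eq:prod}.

Solving the equalities recursively gives $d_b=\Pi d_{a_0}+r$, where $r>0$ is the value obtained from the initial condition $d_{a_0}=0$. Under that initial condition, (c) and induction give $p_{i_l}(a_l)d_{a_l}\le\kappa_{a_l}-\kappa_{a_0}$ for each $l$. By (b), $p_j(b)r<p_{i_k}(b)r\le\kappa_b-\kappa_{a_0}$. With \eqref{eq:prod}, it follows that for any $d_{a_0}\ge0$,
\[
p_j(b)d_b<p_j(a_0)d_{a_0}+\kappa_b-\kappa_{a_0}.
\]
If $a_0=a$ or $d_{a_0}=0$, the right-hand side is at most $p_j(a)d_a+\kappa_b-\kappa_a$.

\step3 \emph{Every simple directed cycle consists of rising arcs followed by one falling arc. There is a vector $d^0$ with positive entries such that $p_t(v)d^0_v>p_t(u)d^0_u$ on every unblocked arc.}

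Place the items in order around a circle. By (d), a simple cycle is a closed polygon without crossings, so it visits its items in increasing or decreasing cyclic order. With three or more items, the decreasing order violates (e) at the lowest item. This proves the first statement.

Give an unblocked arc $u\to v$ the weight $p_t(u)/p_t(v)$. By \eqref{eq:prod} with $a_0=a$, the product of the weights around any simple cycle of unblocked arcs is less than one. This remains true after all weights are multiplied by a number slightly above one. Let $d^0_v$ be the largest product of these enlarged weights along a walk of unblocked arcs ending at $v$, counting the empty walk as one. Deleting a cycle never lowers the product, so the maximum exists, and $d^0$ has the required property.

\step4 Call an item \emph{covered} if it lies strictly between the endpoints of a rising arc. \emph{Neither endpoint of a blocked arc is covered.}

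Suppose first that some blocked arc $b\to a$, of type $j$, has $a$ covered. Take the smallest such $a$. Among rising arcs $u\to v$ with $u<a<v$, take one with the largest $u$. Let $I=\{u+1,\dots,a\}$, and lower $\xi_k$ by $\delta d^0_k$ for each $k\in I$. For small $\delta>0$ the result lies in $X$, by \eqref{eq:order}. We check that every type still finds his assigned item optimal.

All items in $I$ are covered, so by the choice of $a$ every arc within $I$ is unblocked. Step 3 handles these arcs. On an arc that starts outside $I$, the alternative item is unchanged and the assigned item is no worse. It remains to consider an arc $k\to l$, of type $i$, with $k\in I$ and $l\notin I$. Property (d) excludes $l<u$, and (e) excludes $l=u$. So $l>a$, and the choice of $u$ forces $k=a$. Then (e) gives $\eta_i>\eta_j\ge\xi_a$, the last inequality because $b\to a$ is blocked. Item $a$ was thus already free for $i$, and lowering its requirement does not affect him.

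The new pair is admissible, contradicting the minimality of $\sum_k\xi_k$. So $a$ is uncovered for every blocked arc $b\to a$. If $b$ were covered by $u\to v$, then (d) would give $a\ge u$, and (e) would give $a\ne u$. Then $a$ would be covered.

\step5 \emph{Construction of $d$.}

Consider the vectors $d\ge0$ that satisfy \eqref{eq:arc} on all unblocked arcs. Large multiples of $d^0$ do so. Choose one with the smallest sum of entries, and call an unblocked arc \emph{tight} if \eqref{eq:arc} holds with equality. By minimality, a tight arc ends at each item $v$ with $d_v>0$. By Steps 2 and 3, tight arcs form no cycle.

We claim that \eqref{eq:arc} is strict on each blocked arc $b\to a$. This is immediate if $d_b=0$. Otherwise, follow tight arcs backward from $b$ to obtain a simple path from some $a_0$ with $d_{a_0}=0$ to $b$. Its first arc is rising, because a tight falling arc from $a_0$ would end at a negative entry of $d$.

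In fact the whole path is rising. If not, let $a_0\to\dots\to a_k$ be its initial rising part and $a_k\to l$ the next arc. By (d) and simplicity, either $l<a_0$ or $a_{k-1}<l<a_k$. In the first case Step 2 shows that $a_k\to l$ is not tight. In the second, (d) and simplicity confine the rest of the path strictly between $a_{k-1}$ and $a_k$. Then $b$ is covered, contrary to Step 4.

Since $a$ is also uncovered, either $a<a_0$ or $a$ lies on the path. Apply Step 2 to the whole path in the first case, and to its part from $a$ to $b$ in the second. This proves the claim. For small $\delta>0$, the vector $d+\delta d^0$ now satisfies \eqref{eq:arc} strictly on every arc.
\end{proof}

To complete the proof of Lemma \ref{lem:compress}, let $T$ be the set of types on which $(x,y)$ is defined, and write $z=\phi(y)$. For $\theta\in T$, let $K_\theta$ be the set of pairs $(x',y')$ with
\[
x'\ge\eta,\qquad y'\le\sup\phi,\qquad|y'-\eta|\le|z(\theta)-\eta|,\qquad y'-c_\theta(x')\ge z(\theta)-c_\theta(x(\theta)).
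\]
This set is compact and contains $(x(\theta),z(\theta))$. On the compact product $\prod_{\theta\in T}K_\theta$, impose the following closed conditions: each type, with cost $c_\theta$, weakly prefers his own pair to each other type's pair, and to each pair $(x',\phi(Y(x')))$ with $x'\in\R$.

Any finitely many of these conditions can be met. Collect the actions $x'$ that they mention and the actions $x(\theta)$ of the types that they mention. Form a menu with one item for each value of $Y$ on this finite set, whose requirement is the smallest action in the set with that value. The item with prize $y(\theta)$ is optimal for $\theta$. Apply Claim \ref{cl:finite}, and give a type who selects item $a$ the pair $(\max\{\xi_a,\eta\},z_a)$.

By compactness, some family $(x_\theta,y_\theta)_{\theta\in T}$ meets all the conditions. Define
\[
\tilde Y(x')=\min\Big\{\sup\phi,\ \inf_{\theta\in T}\big[y_\theta-c_\theta(x_\theta)+c_\theta(x')\big]\Big\}.
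\]
This function is nondecreasing and upper semicontinuous, hence right-continuous. The conditions give $\tilde Y\ge\phi\circ Y$ and $\tilde Y(x_\theta)=y_\theta$, and $x_\theta$ is a best response by construction. The preferred selection is the required outcome. \qed

\subsection{Proof of Lemma \ref{lem:gain}}\label{app:gain}

For any rule $Y$ that has an outcome, define
\[
V(\eta,\gamma)=\sup_{x'}\{\gamma Y(x')+\eta x'-x'^2/2\}.
\]
The maximizers are the agent's best responses. The function $V$ is convex and finite almost everywhere on $\Omega$, hence finite on $\Omega$. If $x'$ is a best response, $(x',Y(x'))$ is a subgradient of $V$. So on $\Omega$, optimal pairs are locally bounded and almost everywhere unique, with $(x,y)=\nabla V$. Every selection of $x$ is nondecreasing in $\eta$, and every selection of $y$, and hence of $x$, is nondecreasing in $\gamma$. Let $A(\theta)$ be the set of optimal allocations. By Claim \ref{cl:closed}, $A$ is nonempty and has a closed graph on $\Omega$. We use two facts.

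\emph{Fact 1. For $\theta\in\Omega$, each element of $A(\theta)$ is a limit of $y(\theta_n)$ for some $\theta_n\to\theta$ in any given set of full measure.} If $x'$ is a best response of $(\eta,\gamma)$ and $\alpha\in(0,1)$, then $x'$ is the unique best response of $(\alpha\eta+(1-\alpha)x',\alpha\gamma)$. Indeed, that type's objective in $V$ is $\alpha$ times the original one plus a strictly concave function maximized at $x'$. Since $A$ is continuous where it is single-valued, letting $\alpha\uparrow1$ proves the fact.

\emph{Fact 2. For outcomes $y,y_0$ of any two rules, the set $\{\theta\in\Omega:y+y_0=2\eta\}$ is null.} Let $S=V+V_0$ be the sum of their convex functions. The gradient of a convex function is approximately differentiable almost everywhere, with a symmetric positive semidefinite derivative \citep[Chapter 6]{EG15}. At almost every point of $\{S_\gamma=2\eta\}$, this derivative would have $S_{\gamma\gamma}=0$ and $S_{\gamma\eta}=2$, which is impossible.

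\step1 Let $Z=\{\theta\in\Omega:2\eta=a+a'\text{ for some }a,a'\in A(\theta)\}$, which is closed in $\Omega$. \emph{There is $\theta_0\in\Omega\setminus Z$ such that $y$ is not almost everywhere constant on any neighborhood of $\theta_0$.}

Suppose not. By Fact 1, $A$ is then single-valued and locally constant on $\Omega\setminus Z$. Since $\Omega$ is connected, it contains an open rectangle on which $y$ is not almost everywhere constant. Consider the vertical segments of this rectangle, on which $\eta$ is fixed. If a segment contains two points of $Z$, monotonicity gives $y=\eta$ between them. So by Fact 2 with $y_0=y$, almost every segment meets $Z$ at most once. Also, $y$ is nonconstant on a positive measure of segments. Otherwise $V_{\gamma\gamma}=0$ as a distribution, convexity gives $V_{\gamma\eta}=0$, and $y$ is constant on the rectangle.

Hence some segment meets $Z$ exactly once, with a constant allocation $a$ below that point and a constant $b>a$ above it. By local constancy, all nearby segments also take the values $a$ and $b$ outside $Z$, so they all meet $Z$. Almost all meet it only once, so $y\in\{a,b\}$ almost everywhere in a strip. Fact 1 gives $A\subseteq\{a,b\}$ throughout the strip. But then a segment in the strip can meet $Z$ only if $\eta\in\{a,b,(a+b)/2\}$, a contradiction.

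\step2 Write $\lambda=1-\eps$ and $e=y_\eps-\lambda y$. The integrand in the lemma is nonnegative, so it equals
\[
G_\eps=|e|\cdot|y_\eps+\lambda y-2\eta|.
\]
Suppose that $\E[G_\eps]=o(\eps)$ along a sequence $\eps\downarrow0$. We pass to subsequences without comment. \emph{There is a compact rectangle $R\subset\Omega$ around $\theta_0$ with $\int_R|e|=o(\eps)$.}

Since $Y_\eps\ge\lambda Y$, we may assume $Y_\eps\to Y_0$. The inequality $G_\eps\ge0$ bounds $y_\eps$ locally uniformly. By Claim \ref{cl:closed}, $Y_0$ is a rule with an outcome $y_0$, and $y_\eps\to y_0$ almost everywhere. Fatou's lemma gives $|y_0-y|\,|y_0+y-2\eta|=0$ almost everywhere, so $y_0=y$ almost everywhere by Fact 2. By Fact 1, $Y_0$ and $Y$ have the same set $A(\theta_0)$.

Claim \ref{cl:closed} now shows that as $\theta\to\theta_0$ and $\eps\to0$, all limit points of $y_\eps(\theta)$ and $\lambda y(\theta)$ lie in $A(\theta_0)$. Because $\theta_0\notin Z$, the second factor of $G_\eps$ is bounded away from zero on a small rectangle $R$ for small $\eps$. So is the density, and the statement follows.

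\step3 \emph{Choice of two levels of gaming ability.}

Let $w=x-\eta$ and $\tilde w=x_\eps-\eta$. Put $W=V-\eta^2/2$, so that
\begin{equation}\label{eq:W}
W=\gamma y-w^2/2,\qquad W_\eta=w,\qquad W_\gamma=y .
\end{equation}
The same identities hold for the function $\tilde W$ associated with $Y_\eps$. Both functions are locally Lipschitz.

By Step 1 and the argument given there, $y$ is nonconstant on a positive measure of vertical segments of $R$. So some segment has two interior points at which $V$ is differentiable and $y$ differs. At those points $w$ differs and is continuous. By Step 2 and Fubini's theorem, we can therefore fix an interval $I$, levels $\gamma_1<\gamma_2$ with $I\times[\gamma_1,\gamma_2]\subseteq R$, and $b>0$ such that
\[
w_2-w_1\ge b\ \text{ on }I,\qquad\int_I(|e_1|+|e_2|)\,d\eta=o(\eps).
\]
Here subscript $i$ means evaluation at $(\eta,\gamma_i)$. After shrinking $I$, we also have
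\begin{equation}\label{eq:w1}
\int_I(\tilde w_1-w_1)^+\,d\eta=o(\eps).
\end{equation}
To see this, note that $Y_\eps\ge\lambda Y$ implies $\tilde W\ge\gamma\lambda y-w^2/2$, that is, $\tilde w^2-w^2\le2\gamma e$. If $w_1$ is bounded away from zero on a subinterval, \eqref{eq:w1} follows on that subinterval. Otherwise $w_1=0$ almost everywhere, because $w_1+\eta$ is monotone. By \eqref{eq:W}, $y(\cdot,\gamma_1)$ then equals a constant $\bar y$ almost everywhere. The function $\tilde W(\cdot,\gamma_1)-\gamma_1\lambda\bar y$ lies between $0$ and $\gamma_1e_1$ almost everywhere and has derivative $\tilde w_1\ge0$. So the integral of $\tilde w_1$ over the left half of $I$ is at most the average of $\gamma_1e_1$ over the right half. This gives \eqref{eq:w1} on the left half.

\step4 \emph{The contradiction.}

Let $\Delta(\eta)=\int_{\gamma_1}^{\gamma_2}e\,d\gamma$, so that $\int_I|\Delta|=o(\eps)$. By \eqref{eq:W}, $\Delta$ is the increment of $\tilde W-\lambda W$ from $\gamma_1$ to $\gamma_2$. Hence, almost everywhere on $I$,
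\[
\Delta'=(\tilde w_2-\tilde w_1)-\lambda(w_2-w_1),\qquad\tilde w_2^2-\tilde w_1^2=\lambda q+r,
\]
where $q=w_2^2-w_1^2\ge b^2$ and $r=2(\gamma_2e_2-\gamma_1e_1-\Delta)$. Note that $\int_I|r|=o(\eps)$.

For $u,v\ge0$, the function $H(u,v)=\sqrt{u^2+v}-u$ is nonincreasing and $1$-Lipschitz in $u$. So
\[
\tilde w_2-\tilde w_1=H(\tilde w_1,\lambda q+r)\ge H(w_1,\lambda q)-\frac{|r|}{\sqrt{\lambda q}}-(\tilde w_1-w_1)^+ .
\]
Furthermore,
\[
H(w_1,\lambda q)-\lambda(w_2-w_1)=\sqrt{\eps w_1^2+\lambda w_2^2}-(\eps w_1+\lambda w_2)\ge\frac{\eps\lambda(w_2-w_1)^2}{2w_2}.
\]
Since $w_2$ is bounded, there is a constant $k>0$ such that $\Delta'\ge k\eps-\rho_\eps$ for small $\eps$, where $\int_I|\rho_\eps|=o(\eps)$. Take a smooth $\chi\ge0$ with compact support in the interior of $I$ and integral one. Integration by parts gives
\[
k\eps\le-\int_I\chi'\Delta+\int_I\chi\rho_\eps=o(\eps),
\]
a contradiction. \qed

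\subsection{Proof of Proposition \ref{prop:cs}}

Let $\lambda=m'/m$. The rule $Y/\lambda$ under $m'$ has the same best responses as $Y$ under $m$. Apply Lemma \ref{lem:compress} to it with $\phi(y)=\lambda y$. This gives a rule $\tilde Y\ge Y$ with an outcome under $m'$ such that $|y'-\eta|\le|y-\eta|$.

For strictness, let $Y$ be optimal under $m$, and let $\lambda=1-\eps$. The rule $Y_\eps=\lambda\tilde Y\ge\lambda Y$ has the outcome $y_\eps=\lambda y'$ under $m$, and
\[
0\le\lambda^2\big[(y-\eta)^2-(y'-\eta)^2\big]=|y_\eps-\lambda y|\cdot|y_\eps+\lambda y-2\lambda\eta|.
\]
The proof of Lemma \ref{lem:gain} applies with this expression as $G_\eps$: the form of $G_\eps$ enters only in Step 2, which is unaffected because $2\lambda\eta\to2\eta$. So the optimal loss is strictly lower for all $m'$ slightly below $m$, and by the first statement for all $m'<m$. \qed

\subsection{Proof of Proposition \ref{prop:steep}}

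\step1 \emph{Three types.} Let $F$ put probabilities $1/5,3/5,1/5$ on the types $\theta_1=(0,4)$, $\theta_2=(1,1)$, $\theta_3=(7/8,5/2)$. The rule $Y^\fp(x)=3/4+(x-4/3)/3$ is a fixed point: types 1 and 2 pool at $4/3$, and type 3 chooses $41/24$ and receives $7/8$. Mean manipulation is $19/30$.

In any outcome with $y_2>y_1$, we have $x_2>x_1\ge0$ and
\[
c_2(x_2)-c_2(x_1)\le y_2-y_1\le(x_2^2-x_1^2)/8 .
\]
If $x_1\le1$, these inequalities give $x_2\le2$. If $x_1>1$, they give $x_1+x_2\le8/3$. So $y_2-y_1\le1/2$, with equality only if $(x_1,x_2)=(0,2)$. Subject to $y_2-y_1\le1/2$, the loss is uniquely minimized by $y=(3/8,7/8,7/8)$, and a step from $3/8$ to $7/8$ at action $2$ implements it. Types 2 and 3 must then take the same action. So every optimum has $x=(0,2,2)$, and mean manipulation is $33/40>19/30$.

\step2 \emph{Smoothing.} Use the coordinates $v=\eta+\gamma/3$ and $r=\eta-Y^\fp(v)$. The rule $Y^\fp$ is a fixed point exactly when $\E[r\mid v]=0$. The set $\Omega=\{5/4<v<2,\ -1<r<1/3\}$ contains the three types and has compact closure in $\Theta$. Define $F_n$ as follows. With probability $1-1/n$, draw from $F$ and add to $v$ and $r$ independent mean-zero noises with continuous densities supported in $[-1/n,1/n]$. Otherwise, draw $v$ and $r$ independently from positive continuous densities on their intervals, with $\E[r]=0$. For large $n$, $F_n$ is regular and $Y^\fp$ is a fixed point for it.

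By Proposition \ref{prop:main} and Lemma \ref{lem:compress}, $F_n$ has an optimal rule $Y_n$ with values in a fixed bounded interval. Consider a step rule that starts at $3/8$ and jumps at $2-\delta$ by an amount strictly between $(1-\delta)^2/2$ and $(2-\delta)^2/8$. For small $\delta>0$, all three types strictly prefer their choices, and the loss under $F$ is nearly optimal. So the limit superior of the optimal losses under $F_n$ is at most the optimal loss under $F$.

Along a subsequence, $Y_n\to Y$, and the joint laws of $(\theta,x,y)$, which lie in a fixed compact set, converge. By Claim \ref{cl:closed}, the limit is a mixture of outcomes of $Y$ under $F$. Its loss is at most the optimal loss, so it has $x=(0,2,2)$. Along this subsequence, mean manipulation tends to $33/40$ at the optimum and to $19/30$ at the fixed point. \qed

\subsection{Proof of Proposition \ref{prop:nonmono}}

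Here costs are two-sided, as in \eqref{eq:payoff}. Take four equally likely types with natural actions $\eta=(0,1,4,18)$ and gaming abilities $(50,50,g,50)$. Any incentive compatible assignment of pairs $(x_i,y_i)$ is implemented by a rule that is very low at all other actions. For $y\in\R^4$ near $\eta$, define
\begin{gather*}
P(u)=\sqrt{100(y_3-y_1)+u^2},\qquad Q(u)=\sqrt{100(y_2-y_1)+(u-1)^2},\\
\Psi(y)=\min_u\{6+2u+8P(u)+6Q(u)\}.
\end{gather*}
The minimand has a positive second derivative in $u$. At $y=\eta$, its first derivative is negative at $-2$ and positive at $-1$. So near $\eta$ the minimizer lies in $(-2,-1)$ and $\Psi$ is smooth. Also $222<\Psi(\eta)<226$, so $g_0\equiv50+\Psi(\eta)/6\in(87,88)$.

\step1 \emph{For $(y,g)$ near $(\eta,g_0)$, the allocation $y$ is implementable if and only if}
\begin{equation}\label{eq:J}
J(y)\equiv2(g-50)(y_3-y_2)-\Psi(y)\ge0 .
\end{equation}

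For necessity, let $u=x_1$. The constraints between types 1 and 2 give $10\sqrt{y_2-y_1}\le x_2\le1+Q(u)$. Type 1's constraint against pair 3 gives $|x_3|\ge P(u)>19.5$. The constraints between types 3 and 4 are
\[
(x_4-x_3)(x_4+x_3-8)\ge2g(y_4-y_3),\qquad(x_4-x_3)(x_4+x_3-36)\le100(y_4-y_3).
\]
Since $y_4-y_3$ is near $14$, subtracting gives $x_4-x_3>37$. If $x_3>19.5$, the left-hand side of the second inequality would exceed $37\cdot40$, whereas its right-hand side is near $1400$. So $x_3\le-P(u)$. Type 3's constraint against pair 2 now gives
\[
2g(y_3-y_2)\ge(P+4)^2-(Q-3)^2=100(y_3-y_2)+6+2u+8P+6Q,
\]
which implies \eqref{eq:J}.

For sufficiency, let $u$ be the minimizer and take $x=(u,\,1+Q(u),\,-P(u),\,59.5)$. Then $x_2\in(11.19,11.45)$ and $x_3\in(-20.1,-20)$. Type 1 is indifferent to pair 3, type 2 is indifferent to pair 1, and \eqref{eq:J} is type 3's constraint against pair 2. The other constraints are slack:
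\begin{center}
\begin{tabular}{lcccc}
Type&1&2&3&4\\\hline
Own payoff exceeds&$-0.05$&$-0.10$&$0.65$&$0.75$\\
Payoff from each remaining pair is below&$-0.20$&$-0.40$&$0.55$&$0.60$
\end{tabular}
\end{center}

\step2 \emph{The optimum overutilizes.} Because $6+2u>0$ at the minimizer, $\Psi(\alpha y)\le\sqrt\alpha\,\Psi(y)$ for $\alpha\ge1$. Take $g$ slightly below $g_0$. Then $J(\eta)<0$, while $J(\alpha\eta)\ge0$ for $\alpha=((g_0-50)/(g-50))^2$, which is close to one. By Step 1, optima exist and are the points nearest to $\eta$ that satisfy \eqref{eq:J}. At such a point $J(y^*)=0$, and the scaling inequality gives $\nabla J(y^*)\cdot y^*\ge\Psi(y^*)/2>0$. The Lagrange condition is $y^*-\eta=\mu\nabla J(y^*)$ with $\mu>0$. Since $J$ is unchanged by adding a constant to all allocations, $\E[y^*]=\E[\eta]$. Therefore
\[
\Cov(\eta-y^*,y^*)=-\frac\mu4\,\nabla J(y^*)\cdot y^*<0 .
\]
This covariance is the integral over $h$ of the second expectation in \eqref{eq:under}. \qed

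\end{document}
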